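# The figure-eight choreography with many bodies

Claude

*Autonomous unpublished manuscript*

## Abstract

An odd number $n$ of equal masses can follow one another around a planar curve with the symmetry of a figure eight. Chenciner asked what becomes of these solutions as $n\to\infty$, and recorded Simó's prediction that the angle at the crossing tends to $\pi/2$. We prove this prediction for the action-minimizing eights. In the first part we renormalize the action, and show that the rescaled curves accumulate only on minimizers of O'Hara's Coulomb energy. In the second part we show that for large $n$ the minimizers are collision-free with a single double point, and we find the motion near that point. It forms a boundary layer on a logarithmic scale, governed by a differential equation which can be solved exactly. In the limit the two branches are orthogonal, and the bodies pass through the crossing at $\sqrt3$ times their mean speed.

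## 1 Introduction

The figure-eight solution of the three-body problem was found numerically by Moore [12], and its existence was proved by Chenciner and Montgomery [7] by minimizing the action among symmetric loops. Simó's computations [15, 6] showed that it is the first member of a sequence, with one eight for each odd number of bodies. Collision-free solutions of this type were obtained for every odd $n$ by Ferrario and Terracini [8], and by Yu [16] as part of his construction of the linear chains.

These existence results leave open how the curve depends on $n$. Among the questions collected by Chenciner [5] is that of understanding the limit $n\to\infty$, together with Simó's prediction that the crossing angle tends to $\pi/2$. The difficulty is that a Newtonian wire has infinite self-energy. Each dyadic range of distances, from the spacing of the bodies to the size of the curve, contributes equally to the divergence. The shape of the curve is therefore invisible to the leading term of the action. The angle at the double point is more delicate still, since it is decided in a region carrying a vanishing fraction of the mass.

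The aim of this paper is to identify the limiting variational problem and to determine the limiting motion at the crossing.

### 1.1 Equations and symmetry

Let $n$ be odd, and put
$$m=\frac{n-1}2,\qquad \ell=\frac n4,\qquad \Lambda=\sum_{j=1}^m\frac1j=\log n+O(1).$$
By scaling, we may take the period to be $n$ and each mass to be $1/\Lambda$. A *choreography* is then a loop $z=(x,y):\mathbb R/n\mathbb Z\to\mathbb R^2$, with the bodies at $z(t+j)$, and Newton's equations read
$$\Lambda z''(t)=\sum_{j=1}^{n-1}\frac{z(t+j)-z(t)}{|z(t+j)-z(t)|^3}.\tag{1.1}$$
The symmetry of the eight is
$$z(-t)=-z(t),\qquad z(t+n/2)=(-x(t),y(t)).\tag{1.2}$$
This is the type $D'(n,2)$ in the classification of Montaldi and Steckles [11], and it forces $z(0)=z(n/2)=0$. Such a loop is determined by its restriction to $[0,\ell]$, which is subject only to $z(0)=0$ and $y(\ell)=0$.

### 1.2 The variational problem

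Equation (1.1) is the Euler–Lagrange equation of
$$\mathcal A(z)=\frac\Lambda2\int_0^n|z'|^2\,dt+\sum_{j=1}^m\int_0^n\frac{dt}{|z(t+j)-z(t)|}.$$
The symmetry (1.2) also allows chains with more than two lobes. We select the eight-shaped loops by keeping each quarter of the curve in its own quadrant.

**Definition 1.1.** Let $\mathcal K_n$ be the set of $H^1$ loops satisfying (1.2) with $x,y\ge0$ on $[0,\ell]$. An ***Eight*** is a minimizer of $\mathcal A$ on $\mathcal K_n$.

Eights exist, since $\mathcal K_n$ is weakly closed and $\mathcal A$ is coercive and weakly lower semicontinuous on it. That they solve (1.1) for large $n$ is part of what we prove. The main results are Theorem 2.1, on the shape of the curve, and Theorem 2.2, on the crossing.

**Relation to earlier work.** Without the constraint (1.2) the minimizer is the rotating polygon, by Barutello and Terracini [1]. For $n=3$, uniqueness of the minimizing eight is the subject of the recent preprint [17]. For large $n$, Buck [3] observed that very general closed curves carry approximate solutions. This corresponds to the degeneracy of the leading term mentioned above. Castaneira, Padilla and Sánchez-Morgado [4] derived a continuum limit for potentials $r^{-\alpha}$ with $0<\alpha<1$, where the self-energy is finite. To our knowledge, neither the Newtonian limit problem nor the limiting angle has been obtained before. Monotonicity of one coordinate, which is central here, was used by Yu [16] to exclude collisions. We use it to obtain a Hardy inequality, by the classical Schur test (see [9]).

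**Organization.** The results are stated in Section 2, and the shape theorem is proved in Section 3. Section 4 puts the equations in integrated form and derives the Hardy inequality. Section 5 gives bounds that are uniform in $n$, and excludes collisions. The boundary layer is computed in Section 6.

## 2 The limit of the Eights

### 2.1 Notation

- The letters $c,C$ denote positive constants independent of $n$ and of the choice of Eight; a subscript indicates dependence on a parameter. We always take $n$ large, and $o(1)$ refers to $n\to\infty$ through odd values. We write $\langle t\rangle=\max(t,1)$, and $\|\cdot\|$ is the $L^2$ norm.

- For $0\le a\le b\le\ell$ and signs $\sigma=(\sigma_1,\sigma_2)$, put
$$\Delta_1\xi=\xi(b)-\sigma_1\xi(a),\qquad \Delta_2\eta=\eta(b)-\sigma_2\eta(a).$$
Up to the signs of its components, every chord of a symmetric loop has the form $(\Delta_1x,\Delta_2y)$. In particular, replacing $x(t)$ by $\int_0^t|x'|$ on $[0,\ell]$ preserves the speed and shortens no chord.

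- We twice use the following inequality. If $A,\alpha\ge0$, and either $|\beta|\le\alpha$ or $B\beta\ge0$, then
$$|(A+\alpha,B+\beta)|\ge\tfrac12\max\{|(A,B)|,\,|(\alpha,\beta)|\}.\tag{2.1}$$
In the first case the left side is at least $A+\alpha$ and at least $|B|-\alpha$. The second case is clear.

- Let $\mathcal K$ be the set of unit-speed loops $\gamma:\mathbb R/\mathbb Z\to\mathbb R^2$ which have the symmetry (1.2), with period 1, and map $[0,\frac14]$ into the closed first quadrant. The *Coulomb energy* of a closed curve, one of the family introduced by O'Hara [13], is
$$E(\gamma)=\frac12\iint\Big(\frac1{|\gamma(u)-\gamma(u')|}-\frac1{d(u,u')}\Big)|\gamma'(u)|\,|\gamma'(u')|\,du\,du',$$
where $d$ is the length of the shorter of the two parameter arcs from $u$ to $u'$, measured along $\gamma$.

### 2.2 Shape and crossing

**Theorem 2.1 (Shape).** *The energy $E$ attains a finite minimum $E_*$ on $\mathcal K$. If $z_n$ is an Eight for each odd $n$, then*
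$$\mathcal A(z_n)=n\big(\tfrac32\Lambda+E_*+o(1)\big).$$
*The loops $\gamma_n(u)=z_n(nu)/n$ form a relatively compact sequence in $H^1$, and each limit point is a minimizer of $E$ on $\mathcal K$.*

**Theorem 2.2 (Crossing).** *Let $z_n$ be any sequence of Eights.*

1. *For large $n$, the loop $z_n$ is a collision-free solution of (1.1), and the origin is its only double point.*
2. *For $0\le s\le1$ let $V(s)$ be the positive root of*
$$V^4+8sV=9 .$$
*Then, uniformly for $s$ in compact subsets of $[0,1)$,*
$$\frac{z_n(n^s)}{n^s}\longrightarrow\frac{V(s)}{\sqrt2}\,(1,1).$$
3. *The velocity at the crossing satisfies $z_n'(0)\to\sqrt{3/2}\,(1,1)$. In particular, the angle between the two branches tends to $\pi/2$.*

**Remarks 2.3.**

1. By Theorem 2.1 the speed tends to 1 in mean square. The ratio of the speed at the crossing to the mean speed therefore tends to $\sqrt3$, in any units. In particular, the convergence in Theorem 2.1 cannot be improved to $C^1$.
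2. For unit masses and period $T$, Theorem 2.1 shows that the length of the curve is asymptotic to $(T^2n\log n)^{1/3}$.
3. We do not address the uniqueness or the regularity of the minimizers of $E$, so convergence of the whole curve is only obtained along subsequences. Theorem 2.2 holds for the full sequence.

## 3 Proof of the Shape Theorem

The argument follows the usual scheme of $\Gamma$-convergence [2]. For $z\in\mathcal K_n$ put $\gamma(u)=z(nu)/n$ and $D_h\gamma(u)=(\gamma(u+h)-\gamma(u))/h$. Define
$$e_\gamma(h)=\int_0^1\Big(\frac{|\gamma'|^2}2+\frac1{|D_h\gamma|}-\frac32\Big)du .$$
Then
$$F_n(\gamma):=\frac{\mathcal A(z)}n-\frac32\Lambda=\sum_{j=1}^m\frac{e_\gamma(j/n)}j,$$
while $E(\gamma)=\int_0^{1/2}e_\gamma(h)\,dh/h$ if $\gamma$ has unit speed.

The function $W(r)=r^2/2+1/r-3/2$ is non-negative and vanishes only at $r=1$. If $c_k$ are the Fourier coefficients of $\gamma'$, then
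$$e_\gamma(h)=\tfrac12\omega(h)+\int_0^1W(|D_h\gamma|),\qquad \omega(h)=\|\gamma'\|^2-\|D_h\gamma\|^2=\sum_{k\ne0}\Big(1-\frac{\sin^2\pi kh}{(\pi kh)^2}\Big)|c_k|^2.\tag{3.1}$$

### 3.1 Upper bound

Let $\Gamma$ be the symmetric polygon with $\Gamma(u)=(u,\min(u,\frac14-u))$ on $[0,\frac14]$. It consists of two squares meeting at the origin. Its corners and its crossing give integrable singularities, so $\Gamma/\sqrt2$ is an element of $\mathcal K$ of finite energy.

**Lemma 3.1.** *For each $\gamma\in\mathcal K$ we have $\limsup_n\min F_n\le E(\gamma)$.*

*Proof.* We may assume that $E(\gamma)<\infty$ and that the first coordinate of $\gamma$ is non-decreasing on $[0,\frac14]$. Put $\gamma_\theta=\gamma+\theta\Gamma$ for $0<\theta\le\frac14$; its speed lies in $[\frac12,2]$. By (2.1), corresponding chords of $\gamma_\theta$, $\gamma$ and $\Gamma$ satisfy
$$r_\theta\ge\tfrac12\max(r,\theta r_\Gamma).$$

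We claim that $E(\gamma_\theta)\to E(\gamma)$ as $\theta\to0$. Consider a parameter arc of length $d\le\frac12$, on which $\gamma_\theta$ has length $L_\theta$. For any arc, the squared length minus the squared chord equals $\frac12\iint|\tau-\tau'|^2$, where $\tau,\tau'$ are the unit tangents at two points and the integral is with respect to arclength.

If the arc contains no corner of $\Gamma$, the tangent of $\gamma_\theta$ is a uniformly Lipschitz function of that of $\gamma$. Hence $L_\theta^2-r_\theta^2\le C(d^2-r^2)$, and so
$$\frac1{r_\theta}-\frac1{L_\theta}\le C\Big(\frac1r-\frac1d\Big).$$
For arcs containing a corner we use the bound $2/r=2(1/r-1/d)+2/d$, which is integrable over such arcs. Dominated convergence proves the claim.

After rescaling $\gamma_\theta$ and parametrizing it by arclength, we may therefore assume that
$$|\gamma(u)-\gamma(u')|\ge c_\gamma\, d_8(u,u'),$$
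where $d_8$ is the distance on the circle with $0$ and $\frac12$ identified. Then $e_\gamma$ is continuous on $(0,\frac12)$, and it remains to control the Riemann sum $F_n(\gamma)$ at the two ends.

Near $h=\frac12$ we have $e_\gamma(h)\le C_\gamma(1+|\log(\frac12-h)|)$, and the sample points satisfy $\frac12-j/n\ge1/(2n)$. For $h\le\frac14$ we have $c_\gamma\le|D_h\gamma|\le1$. Thus $e_\gamma(h)$ is comparable to $\omega(h)$, and hence to the non-decreasing function $\sum\min(1,k^2h^2)|c_k|^2$. The terms with $j\le\varepsilon n$ therefore contribute at most $C_\gamma\int_0^{2\varepsilon}e_\gamma\,dh/h$. Both ends are uniformly negligible, so $F_n(\gamma)\to E(\gamma)$. $\square$

### 3.2 Compactness and lower bound

Let $\gamma_n$ be the rescaled Eights. By Lemma 3.1, $F_n(\gamma_n)\le C$. Jensen's inequality gives $e_\gamma(h)\ge W(\|\gamma'\|)$, so $\|\gamma_n'\|\to1$.

If $|k|\ge K$ and $h\ge1/K$, the coefficient of $|c_k|^2$ in $\omega(h)$ is at least $\frac12$. Summing over $n/K\le j\le m$ gives
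$$\limsup_n\sum_{|k|\ge K}|c_k(\gamma_n')|^2\le\frac C{\log(K/2)}\qquad(K>2).$$
As $\gamma_n(0)=0$, the sequence is relatively compact in $H^1$.

Let $\gamma$ be the limit of a subsequence. By Fatou's lemma,
$$\int_0^{1/2}e_\gamma(h)\,\frac{dh}h\le\liminf F_n(\gamma_n),\qquad \liminf_{h\to0}e_\gamma(h)\ge\int_0^1W(|\gamma'|).$$
The first integral is finite, so $|\gamma'|=1$ almost everywhere. Thus $\gamma\in\mathcal K$ and $E(\gamma)\le\liminf F_n(\gamma_n)$. Together with Lemma 3.1, this proves Theorem 2.1. $\square$

We shall need one consequence: for large $n$, every Eight satisfies
$$x\not\equiv0,\qquad x(\ell)\le2\ell.\tag{3.2}$$
The inequality follows from $\|\gamma_n'\|\to1$. If $x\equiv0$ along a subsequence, a limit would satisfy $\gamma(u+\frac12)=\gamma(u)$. Then $|\gamma(u+h)-\gamma(u)|\le\frac12-h$, and its energy would be infinite.

## 4 Balance of forces

From now on $z=(x,y)$ is an Eight, restricted to $[0,\ell]$. Until Section 5.3 it may have collisions, and may touch the $x$-axis.

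### 4.1 Pairs

Let $0\le a<b\le\ell$. The point $(\sigma_1x(a),\sigma_2y(a))$ is the value of $z$ at the time shown below. Since $n$ is odd, that time differs from $b$ by an integer under the stated condition.

| $\sigma$ | $(+,+)$ | $(-,+)$ | $(-,-)$ | $(+,-)$ |
|---|---|---|---|---|
| time | $a$ | $a+n/2$ | $-a$ | $n/2-a$ |
| condition | $b-a\in\mathbb Z$ | $b-a\in\mathbb Z+\frac12$ | $a+b\in\mathbb Z$ | $a+b\in\mathbb Z+\frac12$ |

A triple $(a,b,\sigma)$ satisfying its condition is called a ***pair***. It has *endpoints* $a,b$, *span* $\lambda=b-a$ and *length* $r=|(\Delta_1x,\Delta_2y)|$. The pairs form finitely many segments, and we give them the measure $d\mu=da$. Then
$$\frac14\mathcal A(z)=\frac\Lambda2\int_0^\ell|z'|^2+\int\frac{d\mu}r .$$
Two facts can be read from the table.

- **(P1)** The pairs of span at most $D$ with an endpoint in a given interval of length $L$ have measure at most $CL(D+1)$.
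- **(P2)** Every pair has $b\ge\frac14$ and $a\le\ell-\frac14$. A pair of span less than $\frac12$ has $\sigma_2=-$, and its midpoint lies in $\frac14\mathbb Z$.

### 4.2 The integrated equations

**Proposition 4.1.** *We have $x'>0$ almost everywhere. There are non-increasing functions $X,Y$ on $(0,\ell)$ such that, almost everywhere,*
$$x'(t)=X(t)+\frac1\Lambda\int_{a<t<b}\frac{\Delta_1x}{r^3}\,d\mu,\qquad X(t)=\frac2\Lambda\int_{\sigma_1=-,\ a>t}\frac{\Delta_1x}{r^3}\,d\mu,\tag{4.1}$$
$$y'(t)=Y(t)+\frac1\Lambda\int_{\sigma_2=+,\ a<t<b}\frac{\Delta_2y}{r^3}\,d\mu.\tag{4.2}$$
*On the open set $\{y>0\}$ we have $-\Lambda\,dY=\nu$, where $\nu$ is the absolutely continuous measure given by*
$$\int\eta\,d\nu=\int_{\sigma_2=-}\frac{\Delta_2y}{r^3}\,\big(\eta(a)+\eta(b)\big)\,d\mu.\tag{4.3}$$

*Proof.* If $x$ were not non-decreasing, replacing it by $\int_0^t|x'|$ would strictly lengthen the pairs with $\sigma_1=-$ and $b$ near $\ell$, and so lower the action. Hence $x'\ge0$.

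For each pair put $\chi=\mathbf 1_{[0,b]}-\sigma_1\mathbf 1_{[0,a]}\ge0$, so that $\Delta_1\xi=\int\chi\xi'$ when $\xi(0)=0$. Let
$$f(t)=\int r^{-3}\,\Delta_1x\;\chi(t)\,d\mu .$$
Adding a non-decreasing $\xi$ to $x$ shortens no pair, so minimality and Fatou's lemma give $\Lambda x'\ge f$. The variation $x\mapsto(1+\theta)x$ is allowed for both signs of $\theta$, and gives $\Lambda\int x'^2=\int fx'$. By (3.2), the pairs with $\sigma_1=-$ and $b$ near $\ell$ make $f$ positive on $(0,\ell)$. Therefore $x'>0$ and $\Lambda x'=f$ almost everywhere, which is (4.1).

Pairs with $\sigma_2=+$ have span at least $\frac12$, so for fixed $n$ their lengths are bounded below. Thus (4.2) defines a function $Y\in L^2$. Now vary $y$ by a test function $\eta\ge0$. No pair with $\sigma_2=-$ is shortened, and Fatou's lemma gives $\Lambda\int Y\eta'\ge\int\eta\,d\nu\ge0$. So $Y$ is non-increasing. If $\eta$ is supported in $\{y>0\}$, both signs are allowed and the lengths involved are bounded below, so equality holds. $\square$

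We call $p=(X,Y)$ the ***tension***. At a jump, $Y$ may be given any value between its one-sided limits.

### 4.3 A Hardy inequality

**Lemma 4.2.** *If $\xi\in H^1(0,\ell)$ and $\xi(0)=0$, then*
$$\int\frac{(\Delta_1\xi)^2}{r^3}\,d\mu\le\Lambda\|\xi'\|^2.\tag{4.4}$$
*Consequently, for every $\eta\in H^1(0,\ell)$,*
$$\int\frac{|\eta(b)-\eta(a)|^2}{r^3}\,d\mu\le\Lambda\|\eta'\|^2.\tag{4.5}$$

*Proof.* By the Cauchy–Schwarz inequality, $(\Delta_1\xi)^2\le\Delta_1x\int\chi\,\xi'^2/x'$. Integrate against $r^{-3}d\mu$ and use $f=\Lambda x'$. For (4.5), take $\xi'=|\eta'|$. $\square$

The next lemma takes the place of a lower bound on the lengths.

**Lemma 4.3.** *Let $J\subset[0,\ell]$ be an interval with $|J|\ge1$.*

*(a) Over the pairs with $[a,b]\subset J$,*
$$\int\Big(\frac1r+\frac\lambda{r^2}\Big)d\mu\le C\Lambda|J|.$$

*(b) Over the pairs with an endpoint in $J$ and $\lambda\ge|J|/8$,*
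$$\int r^{-2}\,d\mu\le C\Lambda^{2/3}.$$

*(c) Over the pairs with an endpoint in $J$ and $\operatorname{dist}([a,b],\partial J)\le\lambda$,*
$$\int r^{-2}\min(\lambda,|J|)^{1/2}\,d\mu\le C\Lambda^{2/3}|J|^{1/2}.$$

*Proof.* (a) Take $\eta'=\mathbf 1_J\operatorname{dist}(t,\frac14\mathbb Z)^{-1/3}$, so that $\|\eta'\|^2\le C|J|$, and put $g=\eta(b)-\eta(a)$. Then $g\ge\lambda$, and by (P2) $g\ge\lambda^{2/3}$ when $\lambda<\frac12$. Hence
$$\int g^{-1}d\mu\le C|J|(1+\log|J|)\le C\Lambda|J| .$$
Since $r^{-1}=(g^2r^{-3})^{1/3}(g^{-1})^{2/3}$, Hölder's inequality and (4.5) bound the first term. For the second, use $2\lambda r^{-2}\le r^{-1}+\lambda^2r^{-3}$.

(b), (c) Let $S_D$ be the set of pairs in question with $D\le\lambda<2D$. They lie in at most two intervals of length $CD$. Applying (4.5) with $\eta'$ the indicator of these intervals gives $\int_{S_D}r^{-3}d\mu\le C\Lambda/D$. By Hölder's inequality,
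$$\int_{S_D}r^{-2}d\mu\le C\Lambda^{2/3}\big(\mu(S_D)/D^2\big)^{1/3}.$$
By (P1), $\mu(S_D)\le C|J|D$ when $D\ge|J|/8$, and in case (c) also $\mu(S_D)\le CD(D+1)$. Summing over dyadic $D$ gives both estimates. $\square$

Put $\kappa=\Lambda^{-1/3}$. From (4.2), (P2) and part (b),
$$y'=Y+O(\kappa)\quad\text{on }[0,1]\cup[\ell-1,\ell].\tag{4.6}$$

**Remark 4.4.** Properties (P1), (P2), (4.2), (4.3) and (4.5) are preserved by the reflection $t\mapsto\ell-t$, with $Y(t)$ replaced by $-Y(\ell-t)$. The same is then true of Lemma 4.3, and of the statements about $y$ in Lemmas 5.1 and 5.2 below, whose proofs use only these properties and $r\ge|\Delta_2y|$.

## 5 Bounds on the tension

### 5.1 Upper bounds

A large tension draws the curve away from the axes. This weakens the attraction of its mirror images, which is the source of the tension. The next two lemmas make these steps precise.

**Lemma 5.1.** *For $0<t<\ell$ we have $x(t)\ge tX(t)$, and*
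$$y(t)\ge t\big(\tfrac12Y(t)-C\sqrt\kappa\big),\qquad y(t)\ge(\ell-t)\big(-\tfrac12Y(t)-C\sqrt\kappa\big).$$

*Proof.* The first inequality holds because $x'\ge X$ and $X$ is non-increasing. The third follows from the second by reflection. For the second, we may assume that $Y(t)\ge\sqrt\kappa$, that $t\ge1$ by (4.6), and that $Y$ is continuous at $t$.

Let $J=[0,t]$, and let $\bar Y\ge Y(t)$ be the mean of $Y$ on $J$. By (4.5) the form
$$Q(\eta,\zeta)=\int_J\eta'\zeta'-\frac1\Lambda\int_{\sigma_2=+,\ b\le t}\frac{\Delta_2\eta\,\Delta_2\zeta}{r^3}\,d\mu$$
is positive semidefinite on $H^1(J)$. Multiply (4.2) by $\eta'$ and integrate over $J$. The pairs with $a<t<b$ are covered by Lemma 4.3(c), so, with norms taken on $J$,
$$Q(y,\eta)=\int_JY\eta'+O\big(\kappa\sqrt t\,\|\eta'\|\big).\tag{5.1}$$
Put $q=Q(y,y)/t$. Lemma 4.3(a) gives $\|y'\|^2\le t(q+C)$. Taking $\eta(u)=u$ in (5.1) and using the Cauchy–Schwarz inequality for $Q$, we find
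$$\bar Y\le\sqrt q+C\kappa.\tag{5.2}$$

Next take $\eta=y$, and integrate by parts:
$$\int_JYy'=Y(t)y(t)+\frac1\Lambda\int_Jy\,d\nu .$$
There is no term at $0$, since $Y$ is monotone and in $L^2$, while $y(u)=O(\sqrt u)$. The set where $y(u)\le\kappa u$ contributes at most $\kappa\int_Ju\,(-dY)\le\kappa t\bar Y$ to the last term.

Any other $u\in J$ enters (4.3) as an endpoint of a pair, with integrand at most $y(u)/r^2$ and with $r\ge y(u)>\kappa u$. There are two cases.

- If $b\le2a$, then $b\le 2t$ and the integrand is at most $2/(\kappa b)$. By (P1) and (P2) these pairs contribute at most $Ct/(\kappa\Lambda)\le C\kappa t$.
- If $b>2a$, then Lemma 4.3(c) applies, and $y(u)\le\|y'\|(2\min(\lambda,t))^{1/2}$. These pairs contribute at most $C\kappa\sqrt t\,\|y'\|$.

Altogether,
$$q\le\bar Y\big(y(t)/t+\kappa\big)+C\kappa(1+q).$$
Since $\bar Y\ge\sqrt\kappa$, inequality (5.2) gives $(1-C\kappa)q\ge\bar Y^2/2$ for large $n$. Dividing by $\bar Y$ completes the proof. $\square$

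**Lemma 5.2.** *Let $(w,T)$ be $(x,X)$ or $(y,Y)$. Suppose that $w(u)\ge\varepsilon u$ on $[0,t_1]$, where $\varepsilon>0$. Then for $0<t\le t_1$,*
$$0\le T(t)-T(t_1)\le\frac C{\varepsilon^2\Lambda}\Big(1+\log\frac{\langle t_1\rangle}{\langle t\rangle}\Big)+C\kappa .$$

*Proof.* By (4.1) or (4.3), the difference is at most $2\Lambda^{-1}\int r^{-2}d\mu$, taken over pairs with $a\le t_1$, $b\ge t$ and $r\ge w(a)+w(b)$. Those with $\lambda\ge\langle t_1\rangle/8$ contribute at most $C\kappa$, by Lemma 4.3(b).

Each of the others has $b\le t_1$ or $a\ge b/2$; when $t_1<1$ this uses (P2). So $r\ge\varepsilon b/2$, and also $\langle t\rangle/4\le b\le2\langle t_1\rangle$. By (P1), each dyadic range of $b$ contributes at most $C\varepsilon^{-2}$ to the integral. $\square$

**Corollary 5.3.** *For fixed $\varepsilon\in(0,1]$, uniformly in $0<t<\ell$,*
$$\max\{X(t),\,Y(t),\,-Y(\ell-t)\}\le\varepsilon+\frac C{\varepsilon^2\Lambda}\log\frac\ell{\langle t\rangle}+o(1).$$
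*In particular $|p|\le C$ and $Y(\ell/2)=o(1)$.*

*Proof.* Suppose $Y(t)>\varepsilon$, and let $t_1=\sup\{u:Y(u)>\varepsilon\}$. By Lemma 5.1, $y(u)\ge\varepsilon u/4$ on $[0,t_1]$ for large $n$. Hence $t_1<\ell$ and $Y$ is continuous at $t_1$, so $Y(t_1)=\varepsilon$. Now apply Lemma 5.2. The same argument works for $X$, which is continuous and vanishes at $\ell$. The third bound follows by reflection. $\square$

**Lemma 5.4.** *For all $t,t'\in[0,\ell]$ we have $|z(t)-z(t')|\le C(|t-t'|+1)$.*

*Proof.* Let $w$ be $x$ or $y$. It is enough to bound the mean $M_J$ of $w'$ over each closed interval $J$ with $|J|\ge1$. Average (4.1) or (4.2) over $J$. The tension is bounded. Pairs which overlap $J$ without containing it contribute $O(1)$: use Lemma 4.3(a) on the tripled interval if $\lambda\le|J|$, and part (b) otherwise. Thus
$$M_J=\frac1\Lambda\int_{[a,b]\supset J}\phi\,d\mu+O(1),$$
where $|\phi|\le r^{-2}$ and $\phi$ does not depend on $J$.

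Let $J'\supset J$ be a shortest closed interval with $|M_{J'}|\le2$. One exists, since $[0,\ell]$ satisfies this inequality by (3.2). A pair containing $J$ but not $J'$ has an endpoint in $J'$. If $\lambda\ge|J'|$, it is covered by Lemma 4.3(b). If $\lambda<|J'|$, the choice of $J'$ gives $r\ge|w(b)-w(a)|>2\lambda$. By (P1), $\int_{[a,b]\supset J}\lambda^{-2}d\mu\le C\Lambda$. Hence $|M_J-M_{J'}|\le C$. $\square$

### 5.2 Lower bounds

Call a pair an *$x$-pair* if $\sigma=(-,+)$, and a *$y$-pair* if $\sigma=(+,-)$.

**Lemma 5.5.** *Let $w$ be $x$ or $y$, and let $I\subset[0,\ell]$ be an interval with $|I|\ge4$ on which $w\le M|I|$. Then, over the $w$-pairs with $[a,b]\subset I$,*
$$\int\frac{w(a)+w(b)+1}{(r+2)^3}\,d\mu\ge c_M .$$

*Proof.* Let $h$ be the value of $w+1$ at the midpoint of $I$. Let $I'$ be the concentric interval of length $\max(4,\theta h)$, where $\theta>0$ is a small constant depending on $M$, so that $I'\subset I$. By Lemma 5.4, $w+1\ge c_Mh$ on $I'$, and the $w$-pairs in $I'$ satisfy $r+2\le Ch$. These pairs have measure at least $|I'|^2/8\ge c_Mh^2$. $\square$

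**Lemma 5.6.** *(a) For $\Lambda\le t<\ell$ we have $\Lambda X(t)\ge c\log(\ell/t)-C$.*

*(b) Suppose that $y(t_0)=0$, that $4\le L\le L'$, and that $t_0+2L'<\ell$. Then*
$$Y(t_0+L/2)-Y(t_0+2L')\ge\frac{c\log(L'/L)-C}\Lambda-\frac CL .$$
*The same bound holds for $Y(t_0-2L')-Y(t_0-L/2)$ when instead $t_0-2L'>0$.*

*Proof.* (a) First, $x(\Lambda)\ge1$ for large $n$. Otherwise, by Lemma 5.4, the $x$-pairs of span $\frac12$ in $[\Lambda/2,\Lambda]$ would have $r\le C$. Then (4.4) with $\xi(u)=\min(u,\Lambda)$ would give $c\Lambda^3\le\Lambda^2$.

So $\Delta_1x\ge2$ for the $x$-pairs with $a\ge\Lambda$. By Lemmas 5.4 and 5.5, each interval $[D,2D]\subset[t,\ell]$ contributes at least $c$ to the integral defining $\Lambda X(t)$.

(b) We use a finite deformation, since $y$ might vanish on an interval. Let $\psi$ equal 1 on $[t_0+L,t_0+L']$, vanish outside $[t_0+L/2,t_0+2L']$, and be linear on the two intervals between. Put $\xi(t)=\int_0^t|\psi'|$, and compare $z$ with the admissible path $z+(\xi,\psi)$.

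If $\sigma_2=+$, then $|\Delta_2\psi|\le\Delta_1\xi$. By (2.1) the length stays at least $r/2$ along the linear interpolation between the two paths. Taylor's formula bounds the change in $1/r$ by
$$-\frac{\Delta_1x\,\Delta_1\xi+\Delta_2y\,\Delta_2\psi}{r^3}+\frac{16(\Delta_1\xi)^2}{r^3}.$$

If $\sigma_2=-$, add $\xi$ first and $\psi$ second. The change in $1/r$ is at most
$$-\frac{\Delta_1x\,\Delta_1\xi}{r^3}+\frac{(\Delta_1\xi)^2}{r^3}-G,$$
where $G\ge0$ is the decrease at the second step. For a $y$-pair in $[t_0+L,t_0+L']$ we have $\Delta_1\xi=0$ and $\Delta_2\psi=2$, so
$$G\ge\frac{2\,(y(a)+y(b)+1)}{(r+2)^3}.$$
By Lemma 5.4, $y\le CD$ on $[t_0+D,t_0+2D]$. Applying Lemma 5.5 to these intervals gives $\int G\,d\mu\ge c\log(L'/L)-C$.

Now add the change in the kinetic term. The terms linear in $\xi$ cancel by (4.1), and those linear in $\psi$ give $\Lambda\int Y\psi'$ by (4.2). Minimality and (4.4) yield
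$$0\le\Lambda\int Y\psi'+17\Lambda\|\psi'\|^2-\int G\,d\mu .$$
Finally, $\|\psi'\|^2\le3/L$, and $\int Y\psi'\le Y(t_0+L/2)-Y(t_0+2L')$ by monotonicity. The proof to the left of $t_0$ is the same. $\square$

### 5.3 Absence of collisions

Fix $\delta\in(0,1)$. Apply Lemma 5.6(b) at $t_0=0$ and at $t_0=\ell$, with $L=2n^{1-\delta}$ and $L'=\ell/4$. Together with part (a) and $Y(\ell/2)=o(1)$, this gives, for large $n$,
$$X(t),\ Y(t),\ -Y(\ell-t)\ \ge\ c\delta\qquad(0<t\le n^{1-\delta}).\tag{5.3}$$

*Proof of Theorem 2.2(1).* By (5.3) and Lemma 5.1, $y$ has no zero in $(0,\ell)$ within distance $\sqrt n$ of either end. Suppose that $y(t_0)=0$ with $\sqrt n\le t_0\le\ell-\sqrt n$. For $|t-t_0|\le2n^{1/4}$, Lemma 5.4 gives $y(t)\le Cn^{1/4}$, and then Lemma 5.1 gives $Y(t)=o(1)$. But Lemma 5.6(b), with $L=n^{1/8}$ and $L'=n^{1/4}$, shows that $Y$ drops by at least $c/8-o(1)$ on this interval. This is a contradiction, so $y>0$ on $(0,\ell)$.

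Since $x$ is strictly increasing, the four open quarters of the loop are embedded arcs in four different open quadrants. The only double point is therefore $z(0)=z(n/2)$. As $n/2$ is not an integer, there are no collisions.

Thus $\mathcal A$ is differentiable at $z$, and Proposition 4.1 says that its derivative vanishes on all symmetric variations. By the principle of symmetric criticality [14], $z$ is a critical point of $\mathcal A$ among all loops. So it is a smooth solution of (1.1). $\square$

## 6 Proof of the Crossing Theorem

It remains to prove parts (2) and (3). Fix $\delta\in(0,1)$. By (5.3), Corollary 5.3 and Lemmas 5.1 and 5.2, for $0<t\le t'\le n^{1-\delta}$ we have
$$c_\delta\le X(t),Y(t)\le C,\qquad x(t),y(t)\ge c_\delta t,\tag{6.1}$$
$$|p(t)-p(t')|\le C_\delta\Big(\frac1\Lambda\log\frac{\langle t'\rangle}{\langle t\rangle}+\kappa\Big).\tag{6.2}$$
We first express the velocity at each scale in terms of the tension, and then compute how the tension changes with the scale.

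### 6.1 The curve is straight at each scale

For $s\ge0$ and $p\ne0$, let $v(s,p)$ be the positive multiple of $p$ whose length $V$ satisfies
$$V-\frac s{V^2}=|p|.\tag{6.3}$$
The left side is strictly increasing in $V$, so $v$ is well defined and smooth.

**Lemma 6.1.** *Uniformly for $0\le s\le1-\delta$ and $t=n^s$, we have $z(t)/t=v(s,p(t))+o(1)$.*

*Proof.* Write $v=v(s,p(t))$ and $V=|v|$; then $c_\delta\le V\le C$. We compare $z$ with the uniform motion $z_0(u)=uv$ on $J=[0,t]$. Let $\mathcal P$ be the set of pairs of type $(+,+)$ with $b\le t$, and write $\Delta\eta=\eta(b)-\eta(a)$. For $\eta,\zeta\in H^1(J,\mathbb R^2)$ put
$$Q(\eta,\zeta)=\int_J\eta'\cdot\zeta'-\frac1\Lambda\int_{\mathcal P}\frac{\Delta\eta\cdot\Delta\zeta}{r^3}\,d\mu .$$
Let $Q_0$ be the same form with $r$ replaced by $r_0=V\lambda$. By (4.5), $Q$ is positive semidefinite.

Multiply (4.1) and (4.2) by the components of $\eta'$ and integrate over $J$. The pairs with $a<t<b$ are covered by Lemma 4.3(c). The pairs outside $\mathcal P$ with $b\le t$ have $r\ge c_\delta b$ by (6.1), so they contribute at most
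$$C_\delta\Lambda^{-1}\|\eta'\|\int_{b\le t}b^{-3/2}d\mu\le C_\delta\Lambda^{-1}\sqrt t\,\|\eta'\|.$$
By (6.2), $\|p-p(t)\|_{L^2(J)}=o(\sqrt t)$. Hence
$$Q(z,\eta)=p(t)\cdot\int_J\eta'+o\big(\sqrt t\,\|\eta'\|\big).\tag{6.4}$$

For $Q_0$, put $k(u)=\int_{\mathcal P,\ a<u<b}\lambda^{-2}d\mu$. The pairs of span $j$ in this integral have measure at most $j$, with equality if $j\le\min(u,t-u)$. Therefore
$$\log\langle\min(u,t-u)\rangle\le k(u)\le1+\log t,$$
and so $\|k/\Lambda-s\|=o(\sqrt t)$. Since $(1-s/V^3)v=p(t)$, we obtain
$$Q_0(z_0,\eta)=\int_J\Big(1-\frac k{\Lambda V^3}\Big)v\cdot\eta'=p(t)\cdot\int_J\eta'+o\big(\sqrt t\,\|\eta'\|\big).\tag{6.5}$$
The inequality $|\Delta\eta|^2\le\lambda\int_a^b|\eta'|^2$ also gives
$$Q_0(\eta,\eta)\ge\big(1-s/V^3-o(1)\big)\|\eta'\|^2\ge c_\delta\|\eta'\|^2,$$
because $1-s/V^3=|p(t)|/V$.

Now take $\eta=z-z_0$. Expanding the two forms gives the identity
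$$Q(\eta,\eta)+Q_0(\eta,\eta)=2Q(z,\eta)-2Q_0(z_0,\eta)+\frac1\Lambda\int_{\mathcal P}(r^{-3}-r_0^{-3})(r^2-r_0^2)\,d\mu .$$
The last integrand is non-positive. By (6.4) and (6.5) it follows that $\|z'-v\|_{L^2(J)}=o(\sqrt t)$, and integrating over $J$ proves the lemma. $\square$

### 6.2 The equation of the boundary layer

Put $P_n(s)=p(n^s)$. These functions are bounded, and by (6.2) they are asymptotically equicontinuous on compact subsets of $[0,1)$. So any subsequence has a further subsequence converging locally uniformly to a continuous function $P=(P_1,P_2)$. Its components are positive by (6.1). Corollary 5.3, with $\varepsilon=(1-s)^{1/3}$, gives
$$|P(s)|\le C(1-s)^{1/3}.\tag{6.6}$$
Write $(v_1,v_2)=v(s,P(s))$, and let $V=V(s)$ be its length.

**Proposition 6.2.** *On $(0,1)$ the limit satisfies*
$$-\frac{dP_i}{ds}=\frac{v_i}{V^3}+\frac1{v_iV}\qquad(i=1,2).\tag{6.7}$$

*Proof.* Let $t=n^s$ with $\delta\le s\le1-\delta$, and recall that $\log n/\Lambda\to1$. By (4.1) and (4.3), for almost every $s$ the components of $-P_n'(s)$ are, up to a factor $1+o(1)$,
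$$2t\sum_{\sigma_1=-,\ u>t}\frac{x(t)+x(u)}{r^3}\qquad\text{and}\qquad t\sum_{\sigma_2=-}\frac{y(t)+y(u)}{r^3}.$$
The sums are over the pairs with endpoints $t$ and $u$. For each type $\sigma$, the endpoint $u$ runs through a coset of $\mathbb Z$ in $[0,\ell]$.

If $u\le n^{1-\delta/3}$, then $r\ge c_\delta(t+u)$ by (6.1). For larger $u$ we have $r\ge x(u)-x(t)\ge c_\delta n^{1-\delta/3}$, so these terms contribute $O(n^{-\delta/3})$. Thus both expressions are uniformly bounded, and the terms with $u/t\notin[1/K,K]$ contribute at most $C_\delta/K+o(1)$.

For the remaining terms, Lemma 6.1 gives $z(u)=u\,((v_1,v_2)+o(1))$. We therefore have Riemann sums in $\beta=u/t$, with mesh $1/t\to0$. The second expression converges to
$$\int_0^\infty\frac{v_2\,d\beta}{(1+\beta)^2V^3}+\int_0^\infty\frac{(1+\beta)\,v_2\,d\beta}{\big((\beta-1)^2v_1^2+(1+\beta)^2v_2^2\big)^{3/2}},$$
where the two terms come from the types $(-,-)$ and $(+,-)$. The first integral is $v_2/V^3$. With $\vartheta=(\beta-1)/(\beta+1)$, the second is
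$$\int_0^1\frac{v_2\,d\vartheta}{(v_2^2+\vartheta^2v_1^2)^{3/2}}=\frac1{v_2V}.$$

The first expression gives the same integrands with $v_1$ and $v_2$ exchanged, and with $2\int_1^\infty$ in place of $\int_0^\infty$. The substitution $\beta\mapsto1/\beta$ shows that this change of range makes no difference. Bounded convergence in $s$ now proves (6.7). $\square$

### 6.3 Solution of the equation

Put $R=|P|$, so that $v_i=VP_i/R$. Then (6.7) becomes
$$-(P_i^2)'=\frac2{V^2}\Big(\frac{P_i^2}R+R\Big).$$
Adding and subtracting the two equations, with $D=P_1^2-P_2^2$, gives
$$R'=-\frac3{V^2},\qquad D'=-\frac{2D}{RV^2}=\frac23\,\frac{R'}R\,D .$$
So $D$ is a constant multiple of $R^{2/3}$. But $|D|\le R^2$, and $R\to0$ as $s\to1$ by (6.6). The constant is therefore zero, and $P_1=P_2$.

Next substitute $R=V-s/V^2$ into the equation for $R$. This gives $(V^3+2s)V'=-2V$, that is,
$$(V^4+8sV)'=0 .$$
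By (6.3) and (6.6), $V\to1$ as $s\to1$, so $V^4+8sV=9$. The limit $P$ is thus independent of the subsequence, and the whole sequence $P_n$ converges to it. Lemma 6.1 now gives part (2) of Theorem 2.2.

Finally, for fixed large $n$ the loop is smooth and the lengths of all pairs are bounded below. Letting $t\to0$ in (4.1) and (4.2) gives $z'(0)=p(0^+)$. By (6.2), $p(0^+)=p(1)+o(1)$, so $z_n'(0)\to P(0)$. This vector has equal components, and its length is $V(0)=\sqrt3$. By (1.2) the velocity on the other branch is $(-x'(0),y'(0))$. The two velocities therefore tend to
$$\sqrt{3/2}\,(1,1)\qquad\text{and}\qquad\sqrt{3/2}\,(-1,1),$$
which are orthogonal. This completes the proof of Theorem 2.2. $\square$

## References

[1] V. Barutello and S. Terracini, Action minimizing orbits in the $n$-body problem with simple choreography constraint. *Nonlinearity* **17** (2004).

[2] A. Braides, *$\Gamma$-convergence for Beginners*. Oxford University Press, 2002.

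[3] G. Buck, Most smooth closed space curves contain approximate solutions of the $n$-body problem. *Nature* **395** (1998).

[4] R. Castaneira, P. Padilla and H. Sánchez-Morgado, Continuous choreographies as limiting solutions of $N$-body type problems with weak interaction. arXiv:1510.05979.

[5] A. Chenciner, Some facts and more questions about the "Eight". In *Topological Methods, Variational Methods and Their Applications (Taiyuan, 2002)*, World Scientific, 2003.

[6] A. Chenciner, J. Gerver, R. Montgomery and C. Simó, Simple choreographic motions of $N$ bodies: a preliminary study. In *Geometry, Mechanics, and Dynamics*, Springer, 2002.

[7] A. Chenciner and R. Montgomery, A remarkable periodic solution of the three-body problem in the case of equal masses. *Ann. of Math.* **152** (2000).

[8] D. L. Ferrario and S. Terracini, On the existence of collisionless equivariant minimizers for the classical $n$-body problem. *Invent. Math.* **155** (2004).

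[9] P. R. Halmos and V. S. Sunder, *Bounded Integral Operators on $L^2$ Spaces*. Springer, 1978.

[11] J. Montaldi and K. Steckles, Classification of symmetry groups for planar $n$-body choreographies. *Forum Math. Sigma* **1** (2013).

[12] C. Moore, Braids in classical dynamics. *Phys. Rev. Lett.* **70** (1993).

[13] J. O'Hara, Family of energy functionals of knots. *Topology Appl.* **48** (1992).

[14] R. S. Palais, The principle of symmetric criticality. *Comm. Math. Phys.* **69** (1979).

[15] C. Simó, New families of solutions in $N$-body problems. In *European Congress of Mathematics (Barcelona, 2000)*, Vol. I, Birkhäuser, 2001.

[16] G. Yu, Simple choreographies of the planar Newtonian $N$-body problem. *Arch. Ration. Mech. Anal.* **225** (2017).

[17] The figure eight is the unique action minimiser in its symmetry class. Preprint, arXiv:2612.12537 (2026).
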